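\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fz}{\mathfrak z}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
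\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[On the fundamental group of $\Hom(A_\Gamma,G)$]
{On the fundamental group of $\Hom(A_\Gamma,G)$ for right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact Lie group. G\'omez, Pettet and Souto proved that
$\pi_1(\Hom(\Z^k,G))\cong\pi_1(G)^k$ at the trivial representation. We show that
this formula extends to all right-angled Artin groups if and only if every simple
factor of the Lie algebra of $G$ is $\mathfrak{su}(n)$, $\mathfrak{sp}(2)$ or
$\mathfrak{sp}(3)$. For any other $G$, every finite connected complex is a retract
of the component of the trivial representation of some right-angled Artin group.
For groups defined by chordal graphs the formula holds for all $G$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be a finite simple graph with $k$ vertices. The right-angled Artin
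group $A_\Gamma$ has one generator for each vertex, and its relations say that
adjacent generators commute. If $G$ is a compact Lie group, then
$\Hom(A_\Gamma,G)$ is the real algebraic subset of $G^k$ formed by the tuples
$(x_v)$ such that $x_v$ and $x_{v'}$ commute whenever $v$ and $v'$ are adjacent. We
base this space at the trivial representation $\one$, and write
$\Hom(A_\Gamma,G)_\one$ for the component of $\one$. If $\Gamma$ is complete, then
$A_\Gamma=\Z^k$, and the theorem of G\'omez, Pettet and Souto \cite{GPS} says that
the fundamental group is $\pi_1(G)^k$. We determine the groups $G$ for which this
remains true for all graphs.

\begin{thm}\label{main}
Let $G$ be a compact Lie group with Lie algebra $\fg$.
\begin{itemize}
\item[(a)] Suppose that every simple factor of $\fg$ is isomorphic to
$\mathfrak{sp}(2)$, to $\mathfrak{sp}(3)$ or to some $\mathfrak{su}(n)$. Then for
every graph $\Gamma$ with $k$ vertices, the inclusion into $G^k$ induces an
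isomorphism
\[
\pi_1(\Hom(A_\Gamma,G))\cong\pi_1(G)^k .
\]
\item[(b)] Suppose that $\fg$ has some other simple factor. Then for every finite
connected simplicial complex $\Sigma$ there is a graph $\Gamma$ such that $\Sigma$
is a retract of $\Hom(A_\Gamma,G)_\one$. In particular, every finitely presented
group is a retract of $\pi_1(\Hom(A_\Gamma,G))$ for some $\Gamma$.
\end{itemize}
\end{thm}

For instance, the formula holds for all graphs when $G$ is $\U(n)$, $\Spin(6)$ or
$\Sp(3)$, while $\Spin(7)$, $\Sp(4)$ and the exceptional groups fall under (b). No
condition on $G$ is needed if $\Gamma$ is \emph{chordal}, that is, has no induced
cycle of length at least four. Complete graphs are chordal, so the next statement
contains the theorem of \cite{GPS}.

\begin{thm}\label{chordal}
If $\Gamma$ is a chordal graph with $k$ vertices and $G$ is any compact Lie group,
then the inclusion into $G^k$ induces an isomorphism
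$\pi_1(\Hom(A_\Gamma,G))\cong\pi_1(G)^k$.
\end{thm}

The theorem of \cite{GPS} was extended to reductive targets by Pettet and Souto
\cite{PS}, and to finitely generated nilpotent groups by Bergeron and Silberman
\cite{BS}. Adem and G\'omez \cite{AG} treated finitely generated abelian groups and
all base points when $G$ is a product of groups $\U(n)$, $\SU(n)$ and $\Sp(n)$.
Adem, G\'omez and Gritschacher \cite{AGG} computed $\pi_2(\Hom(\Z^k,G))$ in many
cases. The closest work on right-angled Artin groups is that of Bao, Chakraborty,
Duncan, Larson and McBride \cite{BCDLM}, which concerns $\pi_0$. They show, by
moving eigenvalues, that $\Hom(A_\Gamma,G)$ is connected for $G=\U(n)$ and
$\SU(n)$. They state the same for $\Sp(n)$; we will see in Section~\ref{examples}
that this is true only for $n\le 3$.

The proofs go as follows. For Theorem~\ref{main}(a) we move eigenvalues along a
whole loop. Theorem~\ref{chordal} is proved by removing one vertex at a time. For
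Theorem~\ref{main}(b) we encode polynomial equations by commuting involutions. This
idea is due to Kapovich and Millson \cite{KM}, who used it to prove a universality
theorem for representations of Artin groups in $\mathrm{PO}(3)$, and it rests on the
constructions of von Staudt and Mn\"ev \cite{Mnev}. The difficulty here is that no
relation of $A_\Gamma$ forces a generator to be an involution, and that in the
component of $\one$ all the involutions can be deformed to the identity. We
therefore construct a graph with a distinguished vertex $w$, and a family of
representations parametrized by $\Sigma$, with three properties. As long as $x_w$
remains an involution, the equations of $\Sigma$ remain in force. The element $x_w$
can cease to be an involution only over one point $z_0\in\Sigma$. Over $z_0$, all the
generators can be moved to the identity one after another, starting with $x_w$.

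The argument for unitary groups does not use compactness. It gives the following
extension of the corollary on $\SL(n,\C)$ in \cite{GPS}.

\begin{cor}\label{sl}
The space $\Hom(A_\Gamma,\SL(n,\C))$ is connected and simply connected for every
graph $\Gamma$ and every $n$.
\end{cor}

Section~\ref{vanishing} proves the positive results for simply connected groups.
Sections~\ref{relays} and~\ref{universal} prove Theorem~\ref{main}(b) for simple,
simply connected groups. Section~\ref{general} passes to arbitrary compact Lie
groups, and Section~\ref{examples} contains examples.

\medskip
\noindent{\bf Remark:} We abbreviate $\Hom(A_\Gamma,G)$ to $X(\Gamma,G)$, or just
$X$. Its points are called \emph{configurations}, and $x_v$ is the \emph{value} of
$x$ at the vertex $v$. An \emph{involution} is an element $g$ with $g^2=1$. For
$S\subset G$ we write $Z_G(S)$ for the centralizer of $S$, $Z_G(S)^0$ for its
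identity component and $\fg^S$ for its Lie algebra. Real algebraic sets can be
triangulated and have finitely many components, which are path connected.

\section{The simply connected case: vanishing}\label{vanishing}

In this section we show that $X(\Gamma,G)_\one$ is simply connected if $G$ is
$\SU(n)$, $\Sp(2)$ or $\Sp(3)$, and also if $\Gamma$ is chordal and $G$ is simply
connected.

Suppose first that $G$ is $\U(n)$, $\GL(n,\C)$ or $\Sp(n)$. For $x\in X$ let
$E_v(x)$ be the group of elements of $G$ that are polynomials in $x_v$, with complex
coefficients in the first two cases and real coefficients in the third. Then
$E(x)=\prod_vE_v(x)$ is contained in $X$. A path in $E(x)$ is homotopic, relative to
its ends, to one in which the coordinates move one after another.

\begin{prop}\label{typeA}
The spaces $X(\Gamma,\SU(n))$ and $X(\Gamma,\SL(n,\C))$ are connected and simply
connected for every graph $\Gamma$.
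\end{prop}

\begin{proof}
Let $G$ be $\U(n)$ or $\GL(n,\C)$. For $\theta\in\R$ let $U_\theta\subset X$ be the
open set where no $x_v$ has an eigenvalue on the ray $e^{i\theta}\R_{>0}$. Choose a
branch $\log_\theta$ of the logarithm off this ray. Then
\[
c_\theta(x)\colon\tau\mapsto\big(\exp(\tau\log_\theta x_v)\big)_v
\]
is a path in $E(x)$ from $\one$ to $x$ that depends continuously on $x\in U_\theta$.
The sets $U_\theta$ cover $X$, so $X$ is connected. Subdividing a based loop into
pieces that each lie in some $U_\theta$, we see that it is homotopic to a product of
loops of the form $c_\theta(x)\,c_{\theta'}(x)^{-1}$. Such a loop lies in $E(x)$.
Hence $\pi_1(X)$ is generated by the images of the $k$ coordinate copies of
$\pi_1(G)$. These images commute, because $\pi_1(G)$ is carried by the diagonal torus
$T$ and $T^k\subset X$. We obtain a surjection $\pi_1(G)^k\to\pi_1(X)$ whose
composition with $\pi_1(X)\to\pi_1(G^k)$ is the identity. So both maps are
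isomorphisms.

It follows that the preimage of $X$ in the universal cover of $G^k$ is connected and
simply connected. This preimage is $X(\Gamma,\SU(n))\times\R^k$ or
$X(\Gamma,\SL(n,\C))\times\C^k$.
\end{proof}

In particular we have proved Corollary~\ref{sl}. In $\Sp(n)$ the eigenvalues $\pm1$
cannot be moved in this way, and a further argument is needed.

\begin{prop}\label{typeC}
If $n\le3$, then $X=X(\Gamma,\Sp(n))$ is connected and simply connected for every
graph $\Gamma$.
\end{prop}

\begin{proof}
Let $Y\subset X$ be the set of configurations all of whose values are involutions. A
\emph{$v$-segment} is a path in $X$ with ends in $Y$ along which only the value at
$v$ changes, and has the form $y_v\exp(\tau\xi)$.

For $0<\theta<\pi$ let $U_\theta$ be the open set where no $x_v$ has the eigenvalue
$e^{i\theta}$. Contract the two arcs of $S^1\setminus\{e^{\pm i\theta}\}$ linearly to
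$1$ and $-1$. This contraction commutes with complex conjugation. Applied to the
eigenvalues, it gives a path in $E(x)$ from $x$ to a point of $Y$, depending
continuously on $x\in U_\theta$. As in the previous proof, every loop based at $\one$
is therefore homotopic to a concatenation of paths in $Y$ and of paths in groups
$E(x)$ with ends in $Y$. A path in a compact Lie group is homotopic, relative to its
ends, to a translate of a piece of a one-parameter subgroup. So every based loop is
homotopic to a concatenation of segments and paths in $Y$.

We now use that $n\le 3$. If $y\ne\pm1$ is an involution, then one of its eigenspaces
is a quaternionic line $\ell$. Any involution commuting with $y$ acts on $\ell$ as
$\pm1$, and hence commutes with $\Sp(\ell)\cong S^3$. If $\eta\in\mathfrak{sp}(\ell)$
has length $\pi$, then
\[
\sigma\mapsto y\exp(\sigma\eta),\qquad 0\le\sigma\le1, \tag{$*$}
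\]
joins $y$ to $1$ or $-1$, and commutes with every involution that commutes with $y$.
If some $\xi\in\mathfrak{sp}(n)$ commutes with $y$, then $\xi$ preserves $\ell$, and
we can choose $\eta$ to commute with $\xi$. Applying $(*)$ to one vertex at a time
joins any point of $Y$ to $\{\pm1\}^k\subset T^k$, where $T$ is a maximal torus. Thus
$X$ is connected.

We prove simple connectivity by induction on $k$, the case $k=0$ being trivial. Fix a
vertex $u$ and let $X^\pm=\{x\in X: x_u=\pm1\}$. These are copies of
$X(\Gamma-u,\Sp(n))$. By $(*)$, each path in $Y$ and each $v$-segment with $v\ne u$
can be pushed into $X^+$ or $X^-$ by a homotopy that changes only the value at $u$.
Indeed, along a path in $Y$ we choose $\ell$ and $\eta$ continuously. Along a
$v$-segment we take $\eta$ constant, and commuting with $\xi$ if $v$ is adjacent to
$u$.

Our loop is now a concatenation of paths in $X^\pm$ and of paths along which $x_u$
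runs from $\pm1$ to $\pm1$ while the other values are constant involutions. In a path
of the second kind, $x_u$ moves in the centralizer of the neighbouring values, so we
may assume that $x_u=\pm\exp(\tau\xi)$. Use $(*)$ to make the other values central,
one at a time, keeping the neighbours of $u$ commuting with $\xi$. Then move them to
$1$ in a maximal torus containing $\exp(\R\xi)$. During this homotopy the ends of the
path stay in $X^+\cup X^-$, and the path is carried into the coordinate copy $G_u$ of
$\Sp(n)$.

So the loop is homotopic into $X^+\cup G_u\cup X^-$. The three pieces are connected
and simply connected, and $G_u$ meets each of the disjoint sets $X^\pm$ in one point.
Hence the loop is null-homotopic.
\end{proof}

For chordal graphs we need two known facts. By \cite[Lemma 4.2]{Baird}, if $G$ is
compact and connected then $\Hom(\Z^m,G)_\one$ consists of the tuples that lie in a
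maximal torus. By Dirac's theorem \cite{Dirac}, a chordal graph that is not complete
has two non-adjacent vertices whose links are cliques. Consequently, the vertices of a
chordal graph can be ordered so that the later neighbours of each vertex form a clique,
and so that any given clique comes last.

\begin{prop}\label{chordalsc}
If $\Gamma$ is chordal and $G$ is compact, connected and simply connected, then
$X(\Gamma,G)_\one$ is simply connected.
\end{prop}

\begin{proof}
A configuration lies in $X(\Gamma,G)_\one$ if and only if its values on each clique
lie in a maximal torus. Necessity follows from Baird's lemma. For sufficiency, order
the vertices as above and move their values to $1$ in this order, each in a torus that
contains the values of its later neighbours.

We argue by induction on $k$. Let $v$ be a vertex whose link $L$ is a clique, and
consider the restriction map
\[
p\colon X(\Gamma,G)_\one\to X(\Gamma-v,G)_\one .
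\]
It has a section $s$, given by $x_v=1$. The fibre over $x$ is the union of the maximal
tori containing $x(L)$, which is the connected group $Z_G(x(L))^0$. A loop in this
fibre is homotopic to a loop in a maximal torus $T\supset x(L)$. Keep this loop fixed,
move the values outside $L\cup\{v\}$ to $1$ as above, and then move the values on $L$
to $1$ inside $T$. The loop now lies in a coordinate copy of $G$. So every loop in a
fibre of $p$ is null-homotopic in $X(\Gamma,G)_\one$.

By induction, $s$ lifts to a map $\tilde s$ into the universal cover of
$X(\Gamma,G)_\one$. Each fibre $p^{-1}(x)$ has a unique lift through $\tilde s(x)$, and
these lifts define a section of the universal cover. It remains to see that this
section is continuous. The lift of $p^{-1}(x)$ extends continuously to a neighbourhood
that deformation retracts onto $p^{-1}(x)$. By compactness this neighbourhood contains
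$p^{-1}(U)$ for a neighbourhood $U$ of $x$. If $U$ is small, the extension agrees with
our section on $s(U)$. Since the fibres are connected, it agrees with it on $p^{-1}(U)$.
\end{proof}

\section{The simply connected case: relays}\label{relays}

In this section and the next, $G$ is a simple, simply connected compact Lie group other
than $\SU(n)$, $\Sp(2)$ and $\Sp(3)$. Either $G=\Sp(n)$ with $n\ge4$, which we call the
\emph{symplectic case}, or $G$ is exceptional or $\Spin(n)$ with $n\ge7$. Our aim here
is to build configurations in the component of $\one$ in which one value must remain an
involution as long as another one does.

We will often use the rigidity of finite groups \cite{Weil}: if $F$ is finite and $H$ is
a compact Lie group, then every path in $\Hom(F,H)$ is obtained by conjugating its
initial point by a path in $H$ that starts at $1$. In particular, a relation among
commuting involutions persists when they are deformed as commuting involutions. We refer
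to these facts as \emph{rigidity}.

\begin{defi}
Let $H$ be a compact Lie group and $x\in X(\Gamma,H)$. A vertex $v$ is \emph{locked} if
the values at $v$ and at its neighbours have finite common centralizer in $H$. If the
vertices of $\Gamma$ are ordered, $v$ is \emph{removable} if $x_v$ lies in a torus that
centralizes the values at all later neighbours of $v$.
\end{defi}

If every vertex is removable, then $x\in X(\Gamma,H)_\one$, since we can move the values
to $1$ in the given order.

\begin{lem}\label{lock}
If $x_v$ is an involution and $v$ is locked, then $y_v$ is an involution for all
configurations $y$ near $x$.
\end{lem}

\begin{proof}
Otherwise there is a sequence of configurations $y\to x$ with $y_v^2=\exp\xi$, where
$\xi\ne0$ and $\xi\to0$. The exponential map is injective on a small invariant ball, so
$\xi$ is fixed by every element that commutes with $y_v$. A limit point of the vectors
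$\xi/|\xi|$ is then fixed by the values of $x$ at $v$ and at its neighbours. This is a
contradiction.
\end{proof}

\begin{defi}
A \emph{relay} from an involution $a\in G$ to an involution $b\in G$ is a configuration
$x$ on an ordered graph with at least two vertices, with first value $a$ and last value
$b$, such that:
\begin{itemize}
\item[(R1)] every vertex is removable;
\item[(R2)] along every path of configurations starting at $x$ on which the first value
is an involution, the last value is an involution.
\end{itemize}
\end{defi}

Relays can be conjugated. They can also be concatenated, by identifying the last vertex
of one with the first vertex of the next.

Fix a maximal torus $T$ with Lie algebra $\ft$, diagonal in the symplectic case. We
define a Weyl group orbit $\Omega\subset T$ of involutions, and a relation on it.
\begin{itemize}
\item In the symplectic case, $\Omega$ consists of the diagonal matrices $d_{ij}$ with
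entries $-1$ in the places $i\ne j$ and $1$ elsewhere. We call $d_{ij}$ and $d_{jl}$
\emph{linked} if $i,j,l$ are distinct. Here $\fg^\Omega$ consists of the diagonal
matrices in $\fg$.
\item Otherwise, $\Omega$ consists of the elements $h_\alpha=\alpha^\vee(-1)$ with
$\alpha$ a long root. We call two long roots $\alpha,\beta$, and also
$h_\alpha,h_\beta$, \emph{linked} if $\alpha+\beta$ is a root. The long roots form a
root system of full rank, of type $A_2$ for $G_2$, of type $A_3$ for $\Spin(7)$, and of
type $D_m$ with $m\ge4$ or $E_m$ in the other cases. For a long root $\alpha$ and a root
$\gamma\neq\pm\alpha$ we have $\langle\gamma,\alpha^\vee\rangle\in\{0,\pm1\}$. It follows
that $\fg^\Omega=\ft$.
\end{itemize}
In both cases any two elements of $\Omega$ are joined by a chain of linked elements. Let
$\cC$ be the conjugacy class containing $\Omega$, so that $\cC\cap T=\Omega$. Since $G$
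is simply connected, the centralizer of any element is connected \cite[\S5.3]{Bou}.
Hence any two commuting elements lie in a maximal torus, and every commuting pair in
$\cC$ is conjugate to a pair in $\Omega$.

The main step is the following lemma.

\begin{lem}\label{step}
Let $a,b\in\Omega$ be linked. There is a configuration on an ordered graph, whose first
vertex $u$ has value $a$ and whose last vertices are vertices $\bar h$ with value $h$,
one for each $h\in\Omega$, with the following properties. Call the remaining vertices
\emph{inner}.
\begin{itemize}
\item[(i)] The inner vertices are removable, and the neighbours of $u$ have values in $T$.
\item[(ii)] Along any path starting at this configuration on which the values at $u$ and
at all $\bar h$ are constant, no non-zero vector of $\fg^\Omega$ is fixed by the values
at all inner neighbours of $\bar b$.
\end{itemize}
\end{lem}

We first treat the non-symplectic case. If $G$ is $G_2$ or $\Spin(7)$, call $G$ itself a
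\emph{core}. Otherwise, a core is the connected semisimple subgroup attached to a
subsystem of type $D_4$ of the long roots. Let $K$ be a core, of rank $r$ and with Lie
algebra $\fk$. Let $T_K\subset T$ be its maximal torus, $\ft_K$ the Lie algebra of $T_K$,
and $\fz$ the centralizer of $\fk$ in $\fg$.

Let $\alpha$ be a long root of $K$. Inspection of $G_2$, $B_3$ and $D_4$ shows that the
roots of $K$ equal or orthogonal to $\pm\alpha$ are $\pm\beta_1,\dots,\pm\beta_r$, where
$\beta_1=\alpha$, the $\beta_j$ are pairwise orthogonal, and at most one of them is
short. It also shows that
\begin{equation}\label{odd}
\langle\beta_j,\beta^\vee\rangle=\pm1\quad\text{for all $j$ and every root $\beta$ of $K$
linked to $\alpha$.}
\end{equation}
The subgroups $\SU(2)$ attached to the $\beta_j$ commute. They give a homomorphism
$t_\alpha\colon\SU(2)^r\to K$ whose image $H_\alpha$ contains $T_K$. We view $\SU(2)$ as
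the unit quaternions, with the complex units mapping to $T$, and let $S^2$ be the sphere
of imaginary units. Put $B_\alpha=\{h_{\beta_j}:\beta_j\text{ long}\}$. This set is
central in $H_\alpha$.

\begin{lem}\label{core}
\begin{itemize}
\item[(i)] $\fg^{B_\alpha}=\operatorname{Lie}(H_\alpha)\oplus\fz$.
\item[(ii)] $t_\alpha(p)\in\cC$ for all $p\in(S^2)^r$. If $p_j\perp p'_j$ for all $j$,
then $t_\alpha(p)$ and $t_\alpha(p')$ commute.
\item[(iii)] If $\alpha,\beta$ are linked, then $\ft$ is spanned by the spaces $\ft_K$,
where $K$ runs over the cores having $\alpha$ and $\beta$ as roots.
\end{itemize}
\end{lem}

\begin{proof}
(i) A root is trivial on $B_\alpha$ if and only if it is some $\pm\beta_j$ or is
orthogonal to all long $\beta_j$. If $K=G$, this leaves only the $\pm\beta_j$. If $K$ has
type $D_4$, it leaves in addition the roots orthogonal to all roots of $K$. Their root
spaces centralize $\fk$, because the roots of $K$ are long.

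(ii) Let $\beta$ be a root of $K$ linked to $\alpha$. By \eqref{odd},
$h_\beta=t_\alpha(\pm\bi,\dots,\pm\bi)$. So every $t_\alpha(p)$ is conjugate to
$h_\beta$, and $t_\alpha(-1,\dots,-1)=h_\beta^2=1$. Since orthogonal elements of $S^2$
anticommute, the second claim follows.

(iii) This is clear if $G$ is a core. If the long roots are the vectors $\pm e_i\pm e_j$
of $D_m$, then $\alpha$ and $\beta$ involve three coordinates, and adding any fourth
coordinate gives a core. In $E_m$ all subsystems of type $A_2$ are conjugate. So we may
assume that $\alpha$ and $\beta$ span the subsystem given by the branch node and one of
its neighbours. The Dynkin diagram is the union of two subdiagrams, of types $D_5$ and
$D_{m-1}$, that contain these two nodes. Apply the previous case to each of them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{step} in the non-symplectic case]
Let $a=h_\alpha$ and $b=h_\beta$, where $\gamma=\alpha+\beta$ is a root. Then
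$h_\gamma=ab$. Let $K$ be a core having $\alpha$ and $\beta$ as roots, and put
$c=t_\beta(\bj,\dots,\bj)\in H_\beta$. This element acts on $\ft_K$ as $-1$. So does
$t_\gamma(\bj,\dots,\bj)$, and hence the two differ by an element of $T_K$. Thus
$c\in H_\gamma$ as well.

For each such $K$ take three inner vertices $v_\beta<v_\gamma<v_c$, with values
$h_\beta,h_\gamma,c$. Join $v_\beta$ and $v_\gamma$ to both $u$ and $v_c$. Join $v_\beta$
and $v_c$ to $\bar h$ for all $h\in B_\beta$, and join $v_\gamma$ to $\bar h$ for all
$h\in B_\gamma$. A maximal torus of $H_\beta$ through $c$ contains $B_\beta$, and likewise
for $\gamma$. This gives (i).

Consider a path as in (ii), parametrized by $[0,1]$. The three inner values stay in
$Z_G(B_\beta)^0\cup Z_G(B_\gamma)^0$. By Lemma~\ref{core}(i) they act on $\fk$ by inner
automorphisms. So we obtain a path of configurations in $\Ad K$ on the square
$u,v_\beta,v_c,v_\gamma$. Let $\tau_0$ be maximal such that the values at $v_\beta$ and
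$v_\gamma$ in $\Ad K$ are constant on $[0,\tau_0]$. By \eqref{odd}, the fixed space of
$\langle a,b\rangle$ in $\fk$ is $\ft_K$. So on $[0,\tau_0]$ the value at $v_c$ stays in
the image of $cT_K$, and acts on $\ft_K$ as $-1$. Therefore $v_\beta$ and $v_\gamma$ are
locked in $\Ad K$ at time $\tau_0$. By Lemma~\ref{lock}, their values in $\Ad K$ are
involutions near $\tau_0$. These values commute with the images of $h_\beta$ and
$h_\gamma$ respectively, so by rigidity they remain equal to them. Hence $\tau_0=1$.

Thus the value at $v_c$ always acts on $\ft_K$ as $-1$, and any vector it fixes is
orthogonal to $\ft_K$. Since $v_c$ is adjacent to $\bar b$, (ii) follows from
Lemma~\ref{core}(iii).
\end{proof}

We turn to the symplectic case. The non-central involutions of $\Sp(2)=\Spin(5)$ form the
unit sphere $S^4$ in the space $\R^5$ of traceless Hermitian matrices. Two of them
anticommute if and only if they are orthogonal. The centralizer of three linearly
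independent ones is a circle through $-1$, and the centralizer of four is finite. Applying
this to both eigenspaces of an involution, we obtain:
\begin{equation}\label{four}
\parbox{0.82\textwidth}{if $s\in\Sp(4)$ is an involution with two-dimensional eigenspaces,
then $s$ and any four pairwise anticommuting involutions that commute with $s$ have finite
common centralizer.}
\end{equation}

For $I\subset\{1,\dots,n\}$ with $|I|=4$, let $\Sp(I)\cong\Sp(4)$ be the corresponding
subgroup of $G$, and let $J$ be its central element $-1$. Let $F_I\subset\Sp(I)$ be the
group of products $q\,d\,\pi$, where $q$ is a scalar matrix with entry in the quaternion
group $Q_8$, $d$ is a diagonal sign matrix of determinant $1$, and $\pi$ is a permutation
matrix in the Klein four group. This is the extraspecial group $2^{1+6}_-$. On
$F_I/\langle J\rangle\cong\mathbb F_2^6$, squaring is a non-degenerate quadratic form of
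minus type, whose polar form is the commutator. It has $27$ singular points and $45$
singular lines.

Let $R_I$ be the set of the $54$ non-central involutions of $F_I$. Each is conjugate to its
product with $J$, so $R_I\subset\cC$. A \emph{line} is the preimage in $R_I$ of a singular
line. Two elements $s,s'$ on a common line commute. Otherwise $ss'=Js's$, and we say that
they anticommute. A four-dimensional form of minus type has five singular points, no two of
them orthogonal. Applying this to $s^\perp/s$ and to $\langle s,t\rangle^\perp$ gives:
\begin{itemize}
\item Each $s\in R_I$ lies on five lines. Apart from $s$ and $Js$, elements of different
lines through $s$ anticommute.
\item If $s,t\in R_I$ anticommute, there are anticommuting $s',t'\in R_I$ that commute with
both. In particular the incidence graph of points and lines is connected.
\end{itemize}
The next lemma is the magic square argument of Mermin and Peres \cite{Mermin}.

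\begin{lem}\label{square}
Let $f_\tau\colon R_I\to G$ be a continuous family of maps, starting at a conjugate of the
inclusion. Suppose that each $f_\tau$ has involutions as values and preserves commutation.
Then $J_\tau=f_\tau(s)f_\tau(Js)$ is independent of $s$, and
$f_\tau(t)f_\tau(s)=J_\tau f_\tau(s)f_\tau(t)$ whenever $s$ and $t$ anticommute.
\end{lem}

\begin{proof}
By rigidity, $f=f_\tau$ preserves all relations among the elements of a line. So $J_\tau$ is
the same for all $s$ on a line, and hence for all $s$. In particular it commutes with all
values of $f$. Given anticommuting $s,t$, choose $s',t'$ as above. Each of
$e=(s's)(t't)$ and $Je=(s't)(t's)$ lies in $R_I$, and all the products indicated are
products of commuting elements of $R_I$. Therefore
\[
f(e)=f(s')f(t')f(s)f(t),\qquad f(Je)=f(s')f(t')f(t)f(s).
\]
Now use $f(Je)=J_\tau f(e)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{step} in the symplectic case]
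We may assume that $a=d_{12}$ and $b=d_{23}$. For each four-element set $I\supset\{1,2,3\}$
we add inner vertices as follows.

Choose a sequence $s_0=a,\ s_1=b,\ s_2,\dots,s_m$ in $R_I$ in which consecutive terms
commute, $s_{i-1}$ and $s_{i+1}$ anticommute, and every commuting pair $(s,s')$ with
$s'\notin\{s,Js\}$ occurs as $(s_i,s_{i+1})$ for some $i\ge1$. Such a sequence is a
non-backtracking walk in the incidence graph, together with a choice of signs. It exists
because, in a finite connected graph with all degrees at least three, any oriented edge can
be reached from any other without backtracking. For $i\ge1$ let $N_i$ be a union of three
lines through $s_i$ that does not contain $s_{i-1}$, and that contains $s_{i+1}$ if $i<m$.

Put $v_0=u$. Take inner vertices $v_1<\dots<v_m$ with values $s_1,\dots,s_m$, followed by
inner vertices $\bar s$ with value $s$ for $s\in R_I\setminus\Omega$. Thus there is a vertex
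$\bar s$ for every $s\in R_I$. For $i\ge1$, join $v_i$ to $v_{i-1}$, to $\bar s$ for all
$s\in N_i$, and to $\bar d_{jl}$ for all $j,l\notin I$. For $s\in R_I\setminus\Omega$, join
$\bar s$ to $\bar h$ for all $h\in\Omega$ that commute with $s$.

Let $E\cong\HH^2$ be the $(-1)$-eigenspace of $s_i$. Up to sign, the elements of $N_i$ act
on $E$ as the identity or as one of three anticommuting involutions. Their centralizer in
$\Sp(E)$ is a circle through $s_i$, so $v_i$ is removable. The vertices $\bar s$ are
removable because commuting involutions can be diagonalized simultaneously. This gives (i).

Consider a path as in (ii). Each $s\in R_I$ commutes with two elements of $\Omega$ whose
product is $J$. So the values at all $\bar s$ preserve $\HH^I$ at all times. Let $\tau_0$ be
maximal such that on $[0,\tau_0]$ the values at all $v_i$ and all $\bar s$, $s\in R_I$,
preserve $\HH^I$ and restrict to involutions of it. On this interval the restricted values
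at $v_i$ and $\bar s_i$ agree, by rigidity. By the choice of the sequence, the restricted
values at the vertices $\bar s$ therefore satisfy all commutation relations of $R_I$. By
Lemma~\ref{square}, applied in $\Sp(I)$, they also satisfy the anticommutation relations.
Each $v_i$ with $i\ge1$, and each $\bar s$, has four neighbours whose initial values lie in
$R_I$ and pairwise anticommute; for $\bar s$ these can be found among the $v_i$, $i\ge1$. By
\eqref{four}, all these vertices are locked in $\Sp(I)$ on $[0,\tau_0]$.

We claim that the value at $v_i$ preserves $\HH^I$ at all times near $\tau_0$. For $n=4$
there is nothing to prove. For $n\ge6$, $\HH^I$ is the common fixed space of the $d_{jl}$
with $j,l\notin I$. Let $n=5$. The vertex $v_i$ has two neighbours $\bar s,\bar s'$ whose
restricted values at time $\tau_0$ are anticommuting involutions. These have no common
invariant quaternionic line in $\HH^I$, and by compactness of $\HH P^3$ the same holds near
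$\tau_0$. So $(\HH^I)^\perp$ is their only common invariant line in $\HH^5$, and the value at
$v_i$ preserves it. This proves the claim.

Lemma~\ref{lock}, applied in $\Sp(I)$, now shows that $\tau_0=1$. Suppose that
$\xi\in\fg^\Omega$ is fixed by the values at the inner neighbours of $\bar b$. By
\eqref{four}, the diagonal entries of $\xi$ indexed by $I$ vanish. The sets $I$ cover
$\{1,\dots,n\}$, so $\xi=0$.
\end{proof}

\begin{prop}\label{relay}
For all $a,b\in\Omega$ there is a relay from $a$ to $b$ in which the neighbours of the first
vertex have values in $T$.
\end{prop}

\begin{proof}
Choose a chain $a=a_0,a_1,\dots,a_m$ of linked elements with $\{a_1,\dots,a_m\}=\Omega$.
Take vertices $u_0<\dots<u_m$ with values $a_0,\dots,a_m$, followed by vertices $\bar h$ for
$h\in\Omega$, with $\bar b$ last. Join all these vertices to each other. For $1\le i\le m$,
insert between $u_{i-1}$ and $u_i$ the inner vertices given by Lemma~\ref{step} for the pair
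$(a_{i-1},a_i)$, with their edges, taking $u=u_{i-1}$. Join $u_i$ to those of them that are
adjacent to $\bar a_i$. Since $u_i$ and $\bar a_i$ have the same value, the inner vertices
remain removable. The other vertices are removable by means of $T$. This gives (R1) and the
assertion on the neighbours of $u_0$.

Consider a path on which the value at $u_0$ is an involution. Let $\tau_0$ be maximal such
that the values at all $u_i$ and $\bar h$ are involutions on $[0,\tau_0]$. By rigidity, we
may conjugate the path so that these values are constant on $[0,\tau_0]$. By
Lemma~\ref{step}(ii), the vertices $\bar a_i$ and $u_i$ are locked at time $\tau_0$ for all
$i\ge1$. So $\tau_0=1$ by Lemma~\ref{lock}. This gives (R2).
\end{proof}

By conjugating and concatenating, we obtain a relay between any two elements of $\cC$ that
are joined by a chain in $\cC$ whose consecutive terms commute.

\section{The simply connected case: universality}\label{universal}

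We keep the notation of the previous section. Let $\Sigma$ be a finite connected simplicial
complex with vertices $1,\dots,m-1$. Write $z_0$ for the vertex $1$, and add an isolated
vertex $m$, written $z_*$. Let $Q\subset\R^m$ be defined by the equations
\[
\lambda_1^2+\dots+\lambda_m^2=1,\qquad
\prod_{i\in\sigma}\lambda_i=0\quad\text{for every non-face $\sigma$ of
$\Sigma\sqcup\{z_*\}$}.
\]
We identify $\Sigma\sqcup\{z_*\}$ with the set of points of $Q$ with non-negative
coordinates. The map $\lambda\mapsto|\lambda|=(|\lambda_1|,\dots,|\lambda_m|)$ retracts $Q$
onto this set, and $|\lambda|=z_0$ if and only if $\lambda_1^2=1$.

An \emph{orthogonal representation} of a graph is a map from its vertices to $S^2\subset\R^3$
that sends adjacent vertices to orthogonal vectors. The following lemma is a version of the
von Staudt construction; compare \cite{KM,Mnev}. The thirteen vectors in its proof are those
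of Yu and Oh \cite{YO}.

\begin{lem}\label{staudt}
There are a finite graph $\Theta$ and a continuous family
$p(\lambda)=(p_s(\lambda))_{s\in\Theta}$, $\lambda\in Q$, of orthogonal representations with
the following properties.
\begin{itemize}
\item[(i)] Each $p_s\colon Q\to S^2$ is null-homotopic. For each edge $ss'$, so is the map
$(p_s,p_{s'})$ into the space of orthonormal pairs.
\item[(ii)] There are vertices $e,o,1,\dots,m$ such that $p_e=(0,0,1)$, $p_o$ is parallel to
$(1-\lambda_1^2,0,1)$, and $p_i$ is parallel to $(\lambda_i,0,1)$.
\item[(iii)] Every path of orthogonal representations that starts in $p(Q)$ has the form
$g(\tau)p(\lambda(\tau))$, for paths $g$ in $\SO(3)$ and $\lambda$ in $Q$ with $g(0)=1$.
\end{itemize}
\end{lem}

\begin{proof}
Start with unit vectors in the thirteen directions
\[
e_1,\ e_2,\ e_3,\quad(1,\pm1,0),\ (0,1,\pm1),\ (\pm1,0,1),\quad(1,\pm1,\pm1),
\]
and join all orthogonal pairs. After a small rotation, a nearby orthogonal representation
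fixes $e_1,e_2,e_3$. The next six directions are then $(1,A,0)$, $(0,1,B)$ and $(C,0,1)$,
where $A\in\{a,-1/a\}$, $B\in\{b,-1/b\}$, $C\in\{c,-1/c\}$, and $a,b,c$ are near $1$. Three
such vectors have a common perpendicular only if $ABC=-1$. So the last four vertices impose
$abc=1$, $bc=a$, $ca=b$ and $ab=c$, whence $a=b=c=1$. Thus this representation is locally
unique up to rotation.

Add vertices in the directions $(\lambda_i,0,1)$ and join them to $e_2$. Next we repeatedly
take two vertices whose vectors are linearly independent for all $\lambda\in\R^m$, and add a
vertex joined to both, carrying their normalized cross product. Represent a point $(x,y)$ of
the plane by $(x,y,1)$, and a line by its normal vector. Our operation then produces the line
through two distinct points of the projective plane, or the intersection of two distinct
lines. The thirteen vectors provide the two axes, the line $x=1$, the points $(0,0)$ and
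$(1,0)$, and the points at infinity of slopes $0,\infty,\pm1$.

Given $(x,0)$ and $(y,0)$, lines of slopes $-1$, $0$ and $\infty$ produce $(0,y)$, $(x,y)$ and
$(1,y)$. The lines of slope $\mp1$ through $(x,y)$ produce $(x\pm y,0)$. The line through
$(0,0)$ and $(1,y)$ meets the vertical line through $(x,0)$ in $(x,xy)$, from which we get
$(0,xy)$ and $(xy,0)$. None of these steps degenerates for any real $x,y$. So for every
integer polynomial $F$ we can add a vertex in the direction $(F(\lambda),0,1)$. Do this for
$1-\lambda_1^2$ and for the polynomials defining $Q$, and join the vertices of the latter to
$e_1$. These last edges impose $F(\lambda)=0$. This defines $\Theta$ and $p$, and (ii) holds.

The maps in (i) extend over $\R^m$, except those given by the last edges, which are constant.
By construction, every orthogonal representation near $p(\lambda)$ is a rotation of some
$p(\lambda')$ with $\lambda'\in Q$. So the injective map
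$(g,\lambda)\mapsto g\,p(\lambda)$ identifies the compact space $\SO(3)\times Q$ with an open
and closed set of orthogonal representations. This gives (iii).
\end{proof}

We now transfer this family to $G$. We define an element $a\in\Omega$, a circle $C\subset T$
through $a$, and finite sets $N\subset S$ of continuous maps $\Sigma\to\cC$. Both sets contain
$\Omega$, viewed as a set of constant maps. Their other elements come in \emph{blocks}, and
each block has an associated set $B\subset\Omega$.

\medskip
\noindent\emph{The non-symplectic case.} Fix a long root $\alpha$, and put $a=h_\alpha$ and
$C=\alpha^\vee(S^1)$. Identify $\R^3$ with the imaginary quaternions so that $p_e=\bi$. There
is one block for each core having $\alpha$ as a root. For this block put $t=t_\alpha$ and
$B=B_\alpha$, and include in $S$ the maps
\[
f_s(z)=t\big(p_s(z),p_s(z_*),\dots,p_s(z_*)\big),\qquad s\in\Theta .
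\]
Include $f_o$ in $N$.

\medskip
\noindent\emph{The symplectic case.} Put $a=d_{12}$ and
$C=\{\diag(\zeta,\zeta,1,\dots,1):\zeta\in S^1\}$. Let
\[
\gamma_0=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\gamma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\gamma_2=\begin{pmatrix}0&\bi\\-\bi&0\end{pmatrix},
\]
and identify $\R^3$ with $\{\gamma_1,\gamma_2\}^\perp\subset\R^5$ so that $p_e=\gamma_0$.
There is one block for each set $I=\{1,2,j,l\}$ with $2<j<l$. For this block put $r=2$ and
$B=\{d_{12},d_{jl}\}$, and let $t\colon\Sp(2)^2\to\Sp(I)$ be the inclusion given by the pairs
$\{1,2\}$ and $\{j,l\}$. Put
\[
f_s(z)=t\big(p_s(z),p_s(z_*)\big),\qquad c_1=t(\gamma_1,\gamma_1),\qquad
c_2=t(\gamma_2,\gamma_2).
\]
Here $c_1$ and $c_2$ are anticommuting elements of $R_I$. Call the following pairs
\emph{marked}: $(c_1,c_2)$, all $(c_i,f_s)$, and $(f_s,f_{s'})$ for each edge $ss'$ of
$\Theta$. The group $\Sp(2)$ is transitive on orthonormal pairs in $\R^5$. So by
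Lemma~\ref{staudt}(i), each marked pair is the conjugate of $(c_1,c_2)$ by a continuous map
$g\colon\Sigma\to t(\Sp(2)^2)$. For each marked pair choose such a $g$, and include in $S$ all
the maps $z\mapsto g(z)sg(z)^{-1}$ with $s\in R_I$. Include $f_o$, $c_1$ and $c_2$ in $N$.

\medskip
In both cases $f_e\in\Omega$. The values of all maps in $N$ commute with $a$. Their values at
$z_0$ commute with $C$, because $p_o(z_0)=\pm p_e$.

Let $\Delta$ be the graph with vertex set $S$ in which two maps are adjacent if their values
commute at every point of $\Sigma$. Evaluation defines a map $f\colon\Sigma\to X(\Delta,G)$.
Consider the set of configurations on $\Delta$ whose values are all involutions, and let $M$ be
the component of this set that contains $f(\Sigma)$.

\begin{lem}\label{read}
There is a continuous map $\phi\colon M\to\Sigma$ such that $\phi\circ f$ is the identity, and
such that $\fg^{y(N)}=0$ whenever $\phi(y)\ne z_0$. Moreover, $\phi(y)$ depends only on the
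conjugacy class of $\Ad\circ\,y$.
\end{lem}

\begin{proof}
Let $y\in M$, and join $f(z_0)$ to $y$ by a path in $M$. By rigidity, after conjugating the
path (and hence $y$) we may assume that the values on $\Omega$ are constant. Fix a block. The
value at $f_s$ commutes with $B$. By rigidity in $Z_G(B)$, together with Lemma~\ref{core}(i) in
the non-symplectic case, it has the form $t(q_{s,1},\dots,q_{s,r})$. Here each $q_{s,j}$ is a
path in $S^2$, or in $S^4$ in the symplectic case. It starts at $p_s(z_0)$ if $j=1$ and at
$p_s(z_*)$ if $j\ge2$. The paths $q_{e,j}$ are constant.

We claim that for each $j$ the $q_{s,j}$ form a path of orthogonal representations of $\Theta$.
In the non-symplectic case, if $s$ and $s'$ are adjacent, then the half-turns about $q_{s,j}$
and $q_{s',j}$ commute. So their axes are equal or orthogonal, and by continuity they are
orthogonal. In the symplectic case, apply Lemma~\ref{square} to the conjugates of $R_I$ included
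in $S$. Each of them contains $B$, so $J_\tau=J$ and the marked pairs continue to anticommute.
The values at $c_1$ and $c_2$ also stay in $t(S^4\times S^4)$. Their $j$-th components form an
orthonormal pair, and the $q_{s,j}$ form an orthogonal representation in the complement of this
pair. We identify that complement with $\R^3$ continuously along the path. This proves the claim.

By Lemma~\ref{staudt}(iii) we get paths $\lambda^{(1)},\dots,\lambda^{(r)}$ in $Q$. Since $z_*$
is isolated, $|\lambda^{(1)}|$ stays in $\Sigma$ and $|\lambda^{(j)}|=z_*$ for $j\ge2$. Choose
one block once and for all. Let $\lambda$ be the end point of its path $\lambda^{(1)}$, and
define $\phi(y)=|\lambda|$.

Two unit vectors at angle $\vartheta$ have a product whose adjoint action has trace
$4\cos^2\vartheta-1$ on $\mathfrak{su}(2)$, or $12\cos^2\vartheta-2$ on $\mathfrak{sp}(2)$. By
Lemma~\ref{staudt}(ii), the trace of $\Ad(y_{f_e}y_{f_i})$ on $\fg^{y(B)}$ is therefore
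\[
\frac{\kappa}{1+\lambda_i^2}+\kappa_i ,
\]
where $\kappa$ is $4$ or $12$ and $\kappa_i$ does not depend on $y$. These traces are continuous
on $M$ and determine $|\lambda|$. So $\phi$ is well defined and continuous, and it has the stated
invariance. Also $\phi(f(z))=z$.

Finally, suppose that $\phi(y)\ne z_0$, and let $\xi\in\fg^{y(N)}\subset\fg^\Omega$. By
Lemma~\ref{staudt}(ii), at the end of the path $q_{o,j}$ is not parallel to $q_{e,j}$. This holds
for $j\ge2$ in every block, and for $j=1$ in the chosen block. We claim that the component of
$\xi$ in each of these factors vanishes. In the non-symplectic case, this component is a multiple
of $q_{e,j}=\bi$ that is fixed by the half-turn about $q_{o,j}$. In the symplectic case, it
centralizes four linearly independent vectors: $q_{e,j}$, $q_{o,j}$ and the $j$-th components of
the values at $c_1$ and $c_2$. This proves the claim.

In the symplectic case, all diagonal entries of $\xi$ thus vanish. In the other case $\xi\in\ft$
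is orthogonal to $\ft_K$ for every core $K$ having $\alpha$ as a root, because the first factor is
the same in all blocks. So $\xi=0$ by Lemma~\ref{core}(iii).
\end{proof}

\begin{thm}\label{universalsc}
Let $G$ be a simple, simply connected compact Lie group other than $\SU(n)$, $\Sp(2)$ and
$\Sp(3)$, and let $\Sigma$ be a finite connected simplicial complex. There are a graph $\Gamma$
and continuous maps
\[
\Sigma\xrightarrow{\ \iota\ }X(\Gamma,G)_\one\xrightarrow{\ \Phi\ }\Sigma
\]
whose composition is the identity. The map $\Phi$ is invariant under conjugation and under
multiplication of the values by central elements.
\end{thm}

\begin{proof}
Every $s\in S$ has the form $s(z)=g(z)s'g(z)^{-1}$, where $g\colon\Sigma\to Z_G(a)$ is continuous
and $s'$ lies in $\Omega$ or in a set $R_I$ containing $a$. In the symplectic case this holds by
definition. Otherwise it follows from Lemma~\ref{staudt}(i), which shows that each $f_s$ is a
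conjugate of $f_e$ by a map into $H_\alpha$. By the remark after Proposition~\ref{relay}, there is
a relay from $a$ to $s'$. Conjugate it by $g(z)$, and precede it by a relay from $a$ to $a$ as in
Proposition~\ref{relay}. We obtain a continuous family of relays from $a$ to $s(z)$, in which the
neighbours of the first vertex have values in $T$.

The graph $\Delta$ has no isolated vertices. For each vertex $s$ of $\Delta$ and each edge
$\epsilon$ at $s$, take a copy of this family, and call its last vertex $[s,\epsilon]$. Identify
the first vertices of all the copies to a single vertex $w$. Add the edges
\[
[s,\epsilon]\sim[s,\epsilon'],\qquad [s,\epsilon]\sim[s',\epsilon],\qquad
w\sim[s,\epsilon]\ \text{ for }s\in N .
\]
This is the graph $\Gamma$. The families of relays define a map $\iota\colon\Sigma\to X(\Gamma,G)$.

Order the vertices compatibly with the relays, with $w$ first and the vertices $[s,\epsilon]$ last.
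In the configuration $\iota(z_0)$, the vertex $w$ is removable by means of $C$. If $\epsilon$ joins
$s$ to $s'$, then the later neighbours of $[s,\epsilon]$ have values $s(z_0)$ or $s'(z_0)$. These
two elements lie in a torus, so $[s,\epsilon]$ is removable. The other vertices are removable by
(R1). Since $\Sigma$ is connected, $\iota(\Sigma)\subset X(\Gamma,G)_\one$.

Let $P$ be the component of the algebraic set $\{y\in X(\Gamma,G):y_w^2=1\}$ that contains
$\iota(\Sigma)$. By (R2), the values at all vertices $[s,\epsilon]$ are involutions on $P$. By
rigidity they depend only on $s$. They therefore define a continuous map $\rho\colon P\to M$ with
$\rho\circ\iota=f$. Put $\Phi=\phi\circ\rho$ on $P$. If $\Phi(y)\ne z_0$, then $w$ is locked by
Lemma~\ref{read}. By Lemma~\ref{lock}, the set $P\setminus\Phi^{-1}(z_0)$ is thus open in
$X(\Gamma,G)$.

Let $P'$ be the union of the finitely many translates of $P$ by tuples of central elements. By the
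last assertion of Lemma~\ref{read}, $\Phi$ extends to a continuous map on $P'$ that is invariant
under these translations and under conjugation. The set $P'$ is compact, and
$P'\setminus\Phi^{-1}(z_0)$ is open in $X(\Gamma,G)$. So we obtain a continuous map on all of
$X(\Gamma,G)$ by setting $\Phi=z_0$ outside $P'$. It has the required properties.
\end{proof}

\section{The general case}\label{general}

We now prove Theorems~\ref{main} and~\ref{chordal}, by the covering space argument of
\cite[Section 3]{GPS}, which goes back to Goldman \cite{Goldman}.

Let $G$ be a compact Lie group. All values of a configuration in $X(\Gamma,G)_\one$ lie in the
identity component of $G$, so we may assume that $G$ is connected. Its universal cover is
\[
\tilde G=\R^d\times G_1\times\dots\times G_m ,
\]
where the $G_i$ are compact, simple and simply connected. The kernel $\pi\cong\pi_1(G)$ of
$\tilde G\to G$ is discrete and central.

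We claim that the preimage of $X(\Gamma,G)_\one$ in $\tilde G^k$ is $X(\Gamma,\tilde G)_\one$. By
path lifting, every point of the preimage is joined inside it to a point of $\pi^k$. Along such a
path the commutators of adjacent values lie in the discrete group $\pi$, so they are trivial.
Moreover, $\pi$ lies in the product of $\R^d$ with maximal tori of the $G_i$, so
$\pi^k\subset X(\Gamma,\tilde G)_\one$. This proves one inclusion, and the other is clear. Hence
\begin{equation}\label{cover}
\R^{dk}\times\prod_{i=1}^mX(\Gamma,G_i)_\one\longrightarrow X(\Gamma,G)_\one
\end{equation}
is a connected covering with group $\pi^k$, pulled back from the universal covering of $G^k$. It
gives an exact sequence
\[
1\to\prod_{i=1}^m\pi_1(X(\Gamma,G_i)_\one)\to\pi_1(X(\Gamma,G)_\one)\to\pi_1(G)^k\to1 ,
\]
in which the surjection is induced by the inclusion into $G^k$.

Under the hypothesis of Theorem~\ref{main}(a), the group on the left is trivial by
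Propositions~\ref{typeA} and~\ref{typeC}. If $\Gamma$ is chordal, it is trivial by
Proposition~\ref{chordalsc}. This proves Theorem~\ref{main}(a) and Theorem~\ref{chordal}.

Under the hypothesis of Theorem~\ref{main}(b), Theorem~\ref{universalsc} applies to one of the
factors, say $G_1$. Take $\Gamma$, $\iota$ and $\Phi$ as in that theorem. The group $\pi^k$ acts on
the factor $X(\Gamma,G_1)_\one$ of \eqref{cover} by central translations. So $\Phi$ descends to a map
$X(\Gamma,G)_\one\to\Sigma$. Composing $\iota$ with the map induced by $G_1\to G$ gives a right
inverse. Finally, every finitely presented group is the fundamental group of a finite connected
complex. This completes the proof of Theorem~\ref{main}.\qed

\section{Examples and further remarks}\label{examples}

The groups in Theorem~\ref{main}(a) can also be recognized on $\pi_0$. We begin with an explicit
example.

\medskip
\noindent{\bf Example 1:} Let $G=\Sp(4)$, and let $\Gamma$ be the commuting graph of the $54$
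involutions in $R_I$. Consider a path of configurations that starts at the inclusion $R_I\subset G$.
As long as all values are involutions, we have $J_\tau=-1$ in Lemma~\ref{square}, by rigidity. All
vertices are then locked, by \eqref{four}. By Lemma~\ref{lock}, the values remain involutions along
the whole path, and so the path cannot reach $\one$. Thus $\Hom(A_\Gamma,\Sp(4))$ is disconnected,
although $\Hom(\Z^k,\Sp(4))$ is connected for every $k$.

\begin{cor}\label{connected}
Let $G$ be compact, connected and simply connected. Then $\Hom(A_\Gamma,G)$ is connected for every
graph $\Gamma$ if and only if every simple factor of $G$ is $\Sp(2)$, $\Sp(3)$ or some $\SU(n)$.
\end{cor}

\begin{proof}
We may assume that $G$ is simple. One direction is contained in Propositions~\ref{typeA}
and~\ref{typeC}. For the other, take the configuration in the proof of Proposition~\ref{relay}, and
join $u_0$ to all inner neighbours of $\bar a$. In that proof $u_0$ is now also locked at time
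$\tau_0$. So the value at $u_0$ is an involution along every path, and stays conjugate to $a\ne1$.
\end{proof}

\noindent{\bf Remark:} Theorem~1 of \cite{BCDLM} asserts that $\Hom(A_\Gamma,\Sp(n))$ is connected for
all $\Gamma$ and $n$. Its proof uses the claim that every component of the centralizer of a finite
subset of $\Sp(n)$ contains a central element. This fails for the scalar matrices $\bi$ and $\bj$ in
$\Sp(2)$, whose centralizer is $\mathrm O(2)$. By Corollary~\ref{connected}, the assertion holds
precisely for $n\le3$.

\medskip
\noindent{\bf Example 2:} Let $G$ be $G_2$, $\Spin(7)$ or $\Sp(4)$. By Theorem~\ref{main}(b), there is a
graph $\Gamma$ for which $\pi_1(\Hom(A_\Gamma,G))$ has unsolvable word problem, although $G$ is simply
connected. The retraction in Theorem~\ref{universalsc} is invariant under conjugation. So every finite
connected complex is also a retract of a component $\Hom(A_\Gamma,G)_\one/G$ of a character variety.

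\medskip
For a fixed group $G$ as in Theorem~\ref{main}(b), we have not determined all the graphs for which
$\pi_1(\Hom(A_\Gamma,G))\cong\pi_1(G)^k$. By Theorem~\ref{chordal}, any graph for which this fails
contains an induced cycle of length at least four.

\begin{thebibliography}{99}

\bibitem{AG} A. Adem and J. M. G\'omez, \emph{On the structure of spaces of commuting elements in
compact Lie groups}, arXiv:1203.5439.

\bibitem{AGG} A. Adem, J. M. G\'omez and S. Gritschacher, \emph{On the second homotopy group of spaces
of commuting elements in Lie groups}, arXiv:2009.09045.

\bibitem{Baird} T. Baird, \emph{Cohomology of the space of commuting $n$-tuples in a compact Lie
group}, Algebr. Geom. Topol. 7 (2007).

\bibitem{BCDLM} A. Bao, A. Chakraborty, D. L. Duncan, J. Larson and K. McBride, \emph{Representation
varieties of RAAGs}, arXiv:2512.11235.

\bibitem{BS} M. Bergeron and L. Silberman, \emph{A note on nilpotent representations},
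arXiv:1501.04357.

\bibitem{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitre 9}, Masson, 1982.

\bibitem{Dirac} G. A. Dirac, \emph{On rigid circuit graphs}, Abh. Math. Sem. Univ. Hamburg 25 (1961).

\bibitem{Goldman} W. M. Goldman, \emph{Topological components of spaces of representations}, Invent.
Math. 93 (1988).

\bibitem{GPS} J. M. G\'omez, A. Pettet and J. Souto, \emph{On the fundamental group of
$\Hom(\Z^k,G)$}, arXiv:1006.3055.

\bibitem{KM} M. Kapovich and J. J. Millson, \emph{On representation varieties of Artin groups,
projective arrangements and the fundamental groups of smooth complex algebraic varieties}, Publ. Math.
IH\'ES 88 (1998).

\bibitem{Mermin} N. D. Mermin, \emph{Simple unified form for the major no-hidden-variables theorems},
Phys. Rev. Lett. 65 (1990).

\bibitem{Mnev} N. E. Mn\"ev, \emph{The universality theorems on the classification problem of
configuration varieties and convex polytopes varieties}, Lecture Notes in Math. 1346, Springer, 1988.

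\bibitem{PS} A. Pettet and J. Souto, \emph{Commuting tuples in reductive groups and their maximal
compact subgroups}, Geom. Topol. 17 (2013).

\bibitem{Weil} A. Weil, \emph{Remarks on the cohomology of groups}, Ann. of Math. 80 (1964).

\bibitem{YO} S. Yu and C. H. Oh, \emph{State-independent proof of Kochen--Specker theorem with 13
rays}, Phys. Rev. Lett. 108 (2012).

\end{thebibliography}

\end{document}
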